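\documentclass[onecolumn, 12pt]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,amsfonts,cite}

\newcommand{\E}{{\rm E}}
\newcommand{\var}{{\rm var}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Risk}{\mathcal{R}}

\newtheorem{thm}{Theorem}

\begin{document}

\title{Optimal Distributed Estimation and Computation over Non-Coherent Multiple Access Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Estimation and function computation over a Rayleigh fading multiple access channel are considered
when neither the $K$ sensors nor the receiver know the channel. The best performance over all
encoders and decoders is determined up to absolute constants. With $L$ channel uses, $M$ receive
antennas and total signal-to-noise ratio $\rho\ge1$, it is governed by $N=M\min(L,\rho)$. The minimax
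mean squared error for computing the average of the sensor values is shown to be of order $1/N$
whenever $N$ is at most a fixed fraction of $K$. Energy signaling is therefore order optimal, even
against schemes with unlimited power. For any regular scalar sensing model, the largest Fisher
information at the receiver is shown to be of the order of the contribution of the $N$ largest
squared scores among the $K$ sensors. This implies an error floor for Cauchy or Laplace sensing
noise. For Gaussian sensing noise and unlimited power, the minimax error is of order
$1/(N\log(eK/N))$, and vanishes with $K$ even for one channel use. The results are extended to Ricean
fading. The converses follow from a new information inequality for Gaussian vectors whose covariance
is a sum of independent random matrices.
\end{abstract}

\section{Introduction}\label{sec:intro}
When sensors transmit at the same time and in the same band, the fusion center (FC) observes the sum
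of their signals. If the signals arrive in phase, the channel itself computes an average, and one
channel use can summarize the whole network \cite{gastpar,nazer}. Phase alignment, however, requires
every sensor to learn and track its own channel. Non-coherent over-the-air computation avoids this
cost by operating without channel state information (CSI). The basic question in this setting is how
accurately the FC can estimate an average or a parameter with a given number of channel uses and
antennas, if any signaling scheme is allowed.

Earlier work on this question has analyzed particular schemes. In \cite{mergen}, type-based multiple
access is studied over fading channels, and in \cite{banavar} amplify and forward (AF) is studied with
different amounts of CSI. In both cases the benefit of a large network is lost when the fading has
zero mean and is not compensated. Reference \cite{tepe} uses constant modulus signals, so that the
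channel computes the empirical characteristic function of the data, and assumes that the sensors
correct the channel phase. In \cite{golden1,golden2}, the data are carried by the transmit energy,
which removes the need for phase alignment. Error bounds for this approach in correlated fading are
derived in \cite{frey}, and it is applied to decentralized learning in \cite{michelusi}. In
\cite{dahl}, the minimization of the variance of unbiased non-coherent computation is posed, and a
framework for such schemes is developed. The error of energy schemes decays only as the inverse of
the number of received samples. Converses that hold for all encoders are available for channels with
known gains \cite{lee} and for bit-constrained links \cite{barnes}. To our knowledge, no such converse
has been available without CSI, and it has remained open whether coding, pilots, or widely different
power levels could improve on this slow decay.

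In this work, the question is answered up to absolute constants. It is shown that no scheme computes
the average with a mean squared error (MSE) of smaller order than energy signaling, as long as the
number of received samples is at most a fixed fraction of the number of sensors. The encoders may be
randomized, may differ across sensors, and may use any power, and the fading may have any correlation
in time. More generally, the optimal Fisher information is found for every regular scalar sensing
model. It shows that superposition without CSI is useful only for selecting the sensors whose
measurements are the most informative. The gain over polling a few sensors is bounded when the score
is bounded, and is logarithmic in the network size for Gaussian sensing noise.

A capacity argument cannot give these results, since an average takes only a few bits to describe and
the capacity is unbounded in the power. Neither can the Fisher information formula for a Gaussian
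covariance, since the received covariance is random and need not concentrate when the sensors use very
different powers. We instead separate the sensors into weak and strong ones, relative to the covariance
produced by all the others. The weak sensors act only through small perturbations of a Gaussian
likelihood. The strong sensors are few, and their contributions are shown to be nearly uncorrelated.

\section{System Model}\label{sec:model}
Sensor $k$ holds a value $s_k$, $k=1,\dots,K$, and transmits a vector $x_k\in\mathbb{C}^L$ over $L$
channel uses. The FC has $M$ antennas and receives
\begin{equation}\label{eq:rx}
y_{lm}=\sum_{k=1}^K h_{klm}\,x_{kl}+v_{lm},\qquad l=1,\dots,L,\quad m=1,\dots,M,
\end{equation}
where the $v_{lm}$ are i.i.d. $\CN(0,\sigma^2)$ with $\sigma^2>0$. The fading vectors
$h_k=(h_{klm})\sim\CN(0,R_k)$ are independent across sensors, and independent of the data and the
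noise. For each $k$ and $l$, the gains $h_{kl1},\dots,h_{klM}$ are i.i.d. $\CN(0,1)$. The matrices $R_k$
are otherwise arbitrary, so that block fading and fast fading are both included. The $R_k$ are known,
but the $h_k$ are known to nobody, and there is no feedback.

The vector $x_k$ is any measurable function of $s_k$, of private randomness, and of common randomness
that is also available at the FC. In particular, it may contain pilots. We impose
$\E\|x_k\|^2\le\En$ and define
\begin{equation}\label{eq:N}
\rho:=K\En/\sigma^2,\qquad N:=M\min(L,\rho).
\end{equation}
It is assumed that $1\le\rho\le\infty$, where $\rho=\infty$ means that there is no energy constraint.
Given the transmitted vectors, the received vector $y\in\mathbb{C}^{LM}$ is $\CN(0,\Sigma)$ with
\begin{equation}\label{eq:Sigma}
\Sigma=\sigma^2I+\sum_{k=1}^K A_k,\qquad A_k:=D_kR_kD_k^H,\qquad \tr A_k=M\|x_k\|^2,
\end{equation}
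where $D_k$ is diagonal with entry $x_{kl}$ in position $(l,m)$.

We will use the following form of the energy signaling of \cite{golden1,golden2}. Disjoint groups of
sensors are assigned to different channel uses. A sensor in group $l$ sends $\sqrt{\gamma g_k}$ in use
$l$ and is silent otherwise, where $g_k\ge0$ depends on its data and $\gamma>0$ is a gain. If $V_l$ is
the sum of the $g_k$ over group $l$ and $\nu:=\sigma^2/\gamma$, then
\begin{equation}\label{eq:energy}
Q_l:=\frac{1}{M\gamma}\sum_{m=1}^M|y_{lm}|^2=(V_l+\nu)\,\Gamma_l .
\end{equation}
Here the $\Gamma_l$ are independent of the data and of each other, and each is an average of $M$
independent unit exponentials. Hence, given the data, $Q_l$ has mean $V_l+\nu$ and variance
$(V_l+\nu)^2/M$.

Throughout, $\|\cdot\|_F$ is the Frobenius norm, $\|\cdot\|$ is the Euclidean or operator norm, and
$\preceq$ is the positive semidefinite (PSD) order. The symbols $c$ and $C$ denote positive absolute
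constants, whose values may change between statements.

\section{The Estimation Problem}\label{sec:est}
Let the $s_k$ be i.i.d. from a distribution $P_\theta$ with a real parameter $\theta$. We assume that
the family is differentiable in quadratic mean at $\theta$, with score $t$, so that $\E\,t(s_k)=0$ and
$0<I_1:=\E\,t(s_k)^2<\infty$. By \cite{lecam}, the law of any randomized function of the data is then
also differentiable in quadratic mean, and its score is the conditional expectation of the full score.
The Fisher information at the FC is therefore
\begin{equation}\label{eq:J}
J=\E\big[(\E[T\mid y])^2\big],\qquad T:=\sum_{k=1}^K t(s_k),
\end{equation}
where the common randomness, if any, is included in the conditioning. Let $J^*$ be the supremum of $J$
over all encoders. The trivial bound is $J^*\le KI_1$. Our main tool shows that, for bounded scores,
the number of sensors can be replaced by the dimension of the received vector.

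\begin{thm}\label{thm:main}
Let $s_1,\dots,s_K$ be independent random elements, and let $A_k=A_k(s_k)$ be arbitrary PSD matrices of
a common size. Given the $s_k$, let $y\sim\CN(0,\Sigma)$ with $\Sigma=\sigma^2I+\sum_kA_k$. If
$t_k=t_k(s_k)$ are real random variables with zero mean and $|t_k|\le B$, then
\begin{equation}\label{eq:main}
\E\bigg[\Big(\E\Big[\sum_{k=1}^K t_k\,\Big|\,y\Big]\Big)^2\bigg]\le
7100\,B^2\;\E\big\|I-\sigma^2\Sigma^{-1}\big\|_F^2 .
\end{equation}
\end{thm}
\begin{IEEEproof}
The proof is given in Appendix 1.
\end{IEEEproof}

To apply Theorem \ref{thm:main} to (\ref{eq:rx}), we include the private randomness in $s_k$ and
condition on the common randomness. The eigenvalues of $I-\sigma^2\Sigma^{-1}$ lie in $[0,1]$, and
$I-\sigma^2\Sigma^{-1}\preceq\sigma^{-2}\sum_kA_k$. It follows from (\ref{eq:Sigma}) that
\begin{equation}\label{eq:dim}
\E\big\|I-\sigma^2\Sigma^{-1}\big\|_F^2\le\E\,\tr\big(I-\sigma^2\Sigma^{-1}\big)\le\min(LM,\rho M)=N .
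\end{equation}
Thus $J^*\le7100B^2N$ whenever $|t|\le B$, regardless of $K$.

To treat general scores, let $t^*(u):=\inf\{z\ge0:\Pr(|t(s_k)|>z)\le u\}$ be the decreasing
rearrangement of $|t|$, and define
\begin{equation}\label{eq:Phi}
\Phi(N):=K\int_0^{\min(1,N/K)}t^*(u)^2\,du .
\end{equation}
The function $\Phi$ is concave and nondecreasing, and equals $KI_1$ for $N\ge K$. It is the part of the
total information $KI_1$ that comes from the fraction $N/K$ of measurements with the largest scores in
absolute value. We now show that this is what the channel can deliver.

\begin{thm}\label{thm:fisher}
For all $K$, $L$, $M$, all $\rho\ge1$, and every sensing model as above,
\begin{equation}\label{eq:fisher}
\frac{1}{88}\,\Phi(N)\le J^*\le 3\cdot10^4\,\Phi(N).
\end{equation}
The lower bound is attained by energy signaling.
\end{thm}
\begin{IEEEproof}
For the upper bound we may assume $N<K$. Let $B=t^*(N/K)$ and write $t=t'+t''$, where $t'$ is
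$t\,1\{|t|\le B\}$ minus its mean. Then $|t'|\le2B$, and $t''$ has zero mean. Since $t^*$ is
nonincreasing and $\Pr(|t|>B)\le N/K$, we have
\[
NB^2\le\Phi(N),\qquad K\,\var(t'')\le K\,\E[t^2\,1\{|t|>B\}]\le\Phi(N).
\]
We apply (\ref{eq:main}) and (\ref{eq:dim}) to $t'$, and Jensen's inequality to $t''$. The triangle
inequality then gives $\sqrt J\le(\sqrt{28400}+1)\sqrt{\Phi(N)}$, which implies the upper bound.

For the lower bound, let $L'=\min(L,\lfloor\rho\rfloor,K)$ and form $L'$ groups of
$n=\lfloor K/L'\rfloor\ge K/(2L')$ sensors. Let $p=\min(1,ML'/K)$. Breaking ties with private
randomness, each sensor can define an event $F$ with $\Pr(F)=p$ and $\E[t^21_F]=\Phi(ML')/K$. Let $g$ be
whichever of $\max(t,0)1_F$ and $\max(-t,0)1_F$ has the larger second moment. Then
\[
|\E[gt]|=\E g^2\ge\frac{\Phi(ML')}{2K},\qquad (\E g)^2\le p\,\E g^2 .
\]
Use (\ref{eq:energy}) with $\gamma$ chosen so that $\nu=2n\E g$. The mean energy of an active sensor is
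$\sigma^2/(2n)\le\sigma^2L'/K\le\En$, as required. Since $np\le M$,
\[
\var(Q_l)=\Big(1+\frac1M\Big)\var(V_l)+\frac{9n^2(\E g)^2}{M}\le11\,n\,\E g^2 .
\]
The $Q_l$ are independent, and $Q=\sum_lQ_l$ is a function of $y$ with $|\E[QT]|=L'n\,\E g^2$. By the
Cauchy--Schwarz inequality,
\[
J\ge\frac{(\E[QT])^2}{\var(Q)}\ge\frac{L'n\,\E g^2}{11}\ge\frac{\Phi(ML')}{44}.
\]
Either $L'=K$ or $ML'\ge N/2$. In both cases $\Phi(ML')\ge\Phi(N)/2$, by the properties of $\Phi$ noted
above.
\end{IEEEproof}

Note that the encoder in this proof depends on the point $\theta$ at which the information is
evaluated. The schemes in Theorems \ref{thm:gauss} and \ref{thm:avg} below do not. To turn bounds on
$J$ into bounds on the MSE, we use the van Trees inequality \cite{gill}. Suppose that the density of
the observation is absolutely continuous in $\theta$, as it is in all the cases below. If
$J\le\bar J$ on an interval of length $\ell$ and $\theta$ has the squared cosine prior on that interval,
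then every estimator satisfies
\begin{equation}\label{eq:vt}
\E(\widehat\theta-\theta)^2\ge\frac{1}{\bar J+4\pi^2/\ell^2}.
\end{equation}

\section{Analysis for Common Sensing Models}\label{sec:models}
For fixed $N$, the ratio $\Phi(N)/N$ tends to the essential supremum of $t^2$ as $K\to\infty$. Hence,
with a fixed number of channel uses and antennas, the optimal information grows without bound in the
network size if and only if the score is unbounded. We now examine both cases.

\subsection{Sensing Noise with a Bounded Score}
Let $s_k=\theta+\eta_k$ with $\theta\in[-1,1]$, and suppose that the density of $\eta_k$ has a score
bounded by $B$. Examples are the Cauchy, Laplace, logistic and Student distributions. For $N\le K$ we
have $NI_1\le\Phi(N)\le NB^2$, so that $J^*$ is of order $N$. By (\ref{eq:main}), (\ref{eq:dim}) and
(\ref{eq:vt}), the worst-case MSE of every scheme is at least
\[
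\frac{1}{7100B^2N+\pi^2}
\]
for every $K$. For these distributions, the error floor caused by zero-mean fading cannot be removed by
any choice of encoders.

\subsection{Gaussian Sensing Noise}
When $\eta_k$ is standard Gaussian, the score is $\eta_k$ itself and $t^*(u)^2\le2\log(2/u)$. For
$N\le K$, integration gives
\begin{equation}\label{eq:Phigauss}
\Phi(N)\le2N\log(2eK/N)\le4N\log(eK/N).
\end{equation}
The logarithmic factor is achievable over the whole parameter range. As in \cite{tepe}, we let the
channel form an empirical exponential transform of the data and read the location from it. The exponent
in \cite{tepe} is imaginary and the location is carried by the phase. Here it is real, and the location
is carried by the logarithm of the received energy.

\begin{thm}\label{thm:gauss}
Let the sensing noise be standard Gaussian, $\rho=\infty$, and $N=LM\le K$. Then
\begin{equation}
\frac{c}{N\log(eK/N)}\le\inf\ \sup_{|\theta|\le1}\E(\widehat\theta-\theta)^2\le\frac{24}{N\log(eK/N)},
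\end{equation}
where the infimum is over all encoders and estimators.
\end{thm}
\begin{IEEEproof}
The proof is given in Appendix 2.
\end{IEEEproof}

In particular, one channel use and one antenna give a consistent estimator without any CSI. Its MSE is
of order $1/\log K$, and no scheme converges faster.

\subsection{Counting Active Sensors}
In random access, the receiver often needs the probability $\theta\le1/2$ that a device is active. Here
$s_k$ is Bernoulli, and the score equals $1/\theta$ with probability $\theta$ and $-1/(1-\theta)$
otherwise. Therefore
\[
\frac{\min(N,K\theta)}{\theta^2}\le\Phi(N)\le\frac{2\min(N,K\theta)}{\theta^2}.
\]
By Theorem \ref{thm:fisher} and the Cram\'er--Rao bound, the relative variance of an unbiased estimator
of $\theta$ is at least $c/\min(N,K\theta)$. This holds for all signature sequences and power
allocations.

\section{Computation of the Average}\label{sec:avg}
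We now let $s_1,\dots,s_K$ be arbitrary numbers in $[0,1]$, and require the energy constraint to hold
for each value of $s_k$. The FC wishes to compute $\bar s=K^{-1}\sum_ks_k$. The minimax risk is
\begin{equation}
\Risk^*:=\inf\ \sup_{s\in[0,1]^K}\E(\widehat s-\bar s)^2,
\end{equation}
where the infimum is over all encoders and decoders, biased or not.

\begin{thm}\label{thm:avg}
There is an absolute constant $c>0$ such that, whenever $N\le cK$,
\begin{equation}\label{eq:avg}
\frac{c}{N}\le\Risk^*\le\frac{18}{N}.
\end{equation}
The lower bound holds even for binary values $s_k$. The upper bound is attained by an unbiased energy
scheme.
\end{thm}
\begin{IEEEproof}
Draw $\theta$ from the squared cosine prior on $[1/4,3/4]$, and let the $s_k$ be i.i.d. Bernoulli with
mean $\theta$. The score is bounded by $4$, so that $J\le113600\,N$ by (\ref{eq:main}) and
(\ref{eq:dim}). Since $N\ge1$, (\ref{eq:vt}) gives $\E(\widehat s-\theta)^2\ge1/(338^2N)$. Also
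$\E(\bar s-\theta)^2\le1/(4K)$. By the triangle inequality,
\[
\sqrt{\Risk^*}\ge\frac{1}{338\sqrt N}-\frac{1}{2\sqrt K},
\]
which is at least $1/(676\sqrt N)$ when $N\le K/338^2$.

For the upper bound, take any finite $\En$ allowed by the constraint with $K\En/\sigma^2\ge L'$, where
$L':=\min(L,\lfloor\rho\rfloor)\le K$. Partition the sensors into $L'$ groups of size at most $2K/L'$,
and use (\ref{eq:energy}) with $g_k=s_k$ and $\gamma=\En$. Then $\nu\le K/L'$, and
$\widehat s=K^{-1}\sum_l(Q_l-\nu)$ is unbiased, with variance at most
\[
\frac{L'}{K^2}\cdot\frac{(3K/L')^2}{M}=\frac{9}{ML'}\le\frac{18}{N}.
\]
\end{IEEEproof}

A restriction on $N/K$ is necessary in Theorem \ref{thm:avg}. If $L\ge K$ and $\rho=\infty$, each
sensor can send the energy $e^{\gamma(1+s_k)}$ in a channel use of its own. Then
$\gamma^{-1}\log|y_{k1}|^2\to1+s_k$ in mean square as $\gamma\to\infty$, uniformly in $s_k$, so that
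$\Risk^*=0$.

\section{Comparison with Coherent and Orthogonal Schemes}\label{sec:comp}
Suppose first that all channel gains are known and have been equalized to one. With AF, one channel use
gives $y=\sqrt\En\sum_ks_k+v$, from which $\bar s$ is obtained with MSE $1/(2K\rho)$. This is already
smaller than $1/K$. Without CSI, Theorem \ref{thm:avg} shows that an MSE of $\delta^2$, for any
$\delta$ between $C/\sqrt K$ and a small constant, requires $LM\ge c/\delta^2$ at any power.

At the other extreme, consider an ideal orthogonal scheme in which the FC picks $N\le K$ sensors at
random and learns their values exactly. It computes the average with MSE at most $1/(4N)$, and has
Fisher information $NI_1$. For the average, non-coherent superposition thus gives no order improvement
over polling one sensor per received sample. For parameter estimation, the improvement is of order
$\Phi(N)/(NI_1)$. The reason for this gain is that the channel lets sensors with large scores dominate
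the received energy, without the FC knowing in advance which sensors these are.

To be fair to energy signaling, it achieves the accuracy of this ideal polling scheme without
addressing individual sensors or decoding their values. It also needs only a total signal-to-noise
ratio of order $L$, so that the energy per sensor can decrease as $1/K$.

\section{Ricean Fading Channels}\label{sec:rice}
A line of sight, or a partial phase correction at the sensors, gives the fading a nonzero mean. Suppose
that $h_k\sim\CN(\mu,R)$ for all $k$, with $R$ as in Section \ref{sec:model}. Let $\kappa$ be the
smallest number such that $\mu\mu^H\preceq\kappa R$. For $L=M=1$ this is the usual Ricean factor. The
following theorem describes the transition from non-coherent to coherent operation.

\begin{thm}\label{thm:rice}
Let $0\le\kappa\le1$ and $\rho=\infty$, so that $N=LM$. Then
\begin{equation}\label{eq:rice1}
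c\,\big(\Phi(N)+\kappa KI_1\big)\le J^*\le C\,\big(\Phi(N)+\kappa KI_1\big).
\end{equation}
Moreover, whenever $N+\kappa K\le cK$,
\begin{equation}\label{eq:rice2}
\frac{c}{N+\kappa K}\le\Risk^*\le\frac{C}{N+\kappa K}.
\end{equation}
\end{thm}
\begin{IEEEproof}
The proof is given in Appendix 3.
\end{IEEEproof}

For the computation of the average, a coherent component therefore helps in order only when $\kappa$
exceeds $N/K$. The better of energy signaling and AF is order optimal on both sides of this threshold.

\section{Conclusions}\label{sec:conc}
The limits of estimation and computation over a Gaussian fading multiple access channel without CSI are
determined up to absolute constants. The minimax MSE for the average is of order $1/N$ until $N$
reaches a fixed fraction of the network size. The optimal Fisher information is of the order of the
contribution of the $N$ most informative measurements, which gives an error floor for bounded scores
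and a logarithmic gain for Gaussian sensing noise. Energy signaling is order optimal in each of these
problems, and AF takes over when the Ricean factor is large enough. No attempt has been made to optimize
the constants. The proofs use the Gaussianity of the fading and the absence of feedback, so they do not
cover interactive protocols or channels with a fixed gain and a random phase.

\section*{Appendix 1: Proof of Theorem \ref{thm:main}}
\subsubsection*{Reduction to binary data}
Let $s_k^+$ and $s_k^-$ be independent copies of $s_k$, and let $\eps_k$ be independent uniform signs.
We may generate the data as $s_k=s_k^{\eps_k}$. The unused copies are independent of $(s_1,\dots,s_K,y)$,
and $t_k$ has zero mean. Hence
\[
\E\Big[\sum_kt_k\,\Big|\,y\Big]=\E\Big[\sum_kb_k\eps_k\,\Big|\,y\Big],\qquad
b_k:=t_k(s_k^+)-t_k(s_k^-).
\]
Conditioning also on all the pairs $(s_k^+,s_k^-)$ can only increase the second moment. We may therefore
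fix the pairs. This fixes numbers $|b_k|\le2B$ and PSD matrices $A_k^\pm$, with $A_k=A_k^{\eps_k}$. Put
\[
\tA_k:=\Sigma^{-1/2}A_k\Sigma^{-1/2},\qquad
\Delta:=\E\big\|I-\sigma^2\Sigma^{-1}\big\|_F^2=\sum_{k,l}\E\,\tr(\tA_k\tA_l),
\]
where we used $\sum_k\tA_k=I-\sigma^2\Sigma^{-1}$. Every term of this double sum is nonnegative. After
rescaling, it suffices to prove that $|b_k|\le1$ implies
\begin{equation}\label{eq:goal}
\E\bigg[\Big(\E\Big[\sum_kb_k\eps_k\,\Big|\,y\Big]\Big)^2\bigg]\le1775\,\Delta .
\end{equation}

\subsubsection*{Weak and strong sensors}
Let $\Sigma_k:=\Sigma-A_k$ and
\[
\lambda_k:=\big\|\Sigma_k^{-1/2}(A_k^++A_k^-)\Sigma_k^{-1/2}\big\|_F .
\]
Let $w$ equal $1$ on $[0,1/14]$, equal $0$ on $[1/7,\infty)$, and be linear in between. Put
$W_k:=w(\lambda_k)$ and $U_k:=1-W_k$. None of $\Sigma_k$, $\lambda_k$, $W_k$ and $U_k$ depends on
$\eps_k$. We write
\[
\sum_kb_k\eps_k=T_1+T_2,\qquad T_1:=\sum_kb_k\eps_kW_k,\qquad T_2:=\sum_kb_k\eps_kU_k .
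\]
Two facts will be used repeatedly. First, $0\preceq X\preceq X'$ implies $\|X\|_F\le\|X'\|_F$. Second,
for PSD $A$ and positive definite $G$,
$\|G^{-1/2}AG^{-1/2}\|_F=\|A^{1/2}G^{-1}A^{1/2}\|_F$. Together they give $\|\tA_k\|_F\le\lambda_k$.

\subsubsection*{The weak sensors}
Let $\Lambda_k$ be the ratio of the $\CN(0,\Sigma_k)$ density to the $\CN(0,\Sigma)$ density, evaluated
at $y$. For bounded $f$, the conditional mean of $\Lambda_kf(y)$ given the signs is the mean of $f$
under $\CN(0,\Sigma_k)$, which does not depend on $\eps_k$. Hence $\E[\eps_kW_k\Lambda_kf(y)]=0$, and
\begin{equation}\label{eq:swap}
\E[T_1\mid y]=\E[\widetilde T_1\mid y],\qquad\widetilde T_1:=\sum_kb_k\eps_kW_k(1-\Lambda_k).
\end{equation}
Given the signs, $\Sigma^{-1/2}y$ is standard complex Gaussian and $\Lambda_k$ has mean one. Write
$A=\tA_k$ and $A'=\tA_l$, with $k=l$ allowed, and let
\begin{equation}\label{eq:P}
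\Pi:=(I-A)^{-1}+(I-A')^{-1}-I=(I-A)^{-1}(I-AA')(I-A')^{-1}.
\end{equation}
This matrix is positive definite, and a Gaussian integration gives
\[
\E[\Lambda_k\Lambda_l\mid\eps]=\frac{1}{\det(I-A)\det(I-A')\det\Pi}=\frac{1}{\det(I-AA')},
\]
an identity that is standard in lower bounds for covariance estimation \cite{cai}. The eigenvalues of
$AA'$ are nonnegative, and their sum is $x:=\tr(AA')$. If $W_kW_l\ne0$, then
$x\le\lambda_k\lambda_l\le1/49$, and $1-x\le\det(I-AA')\le1$. In that case
\[
0\le\E[(1-\Lambda_k)(1-\Lambda_l)\mid\eps]\le\frac{x}{1-x}\le\frac{49}{48}\,\tr(\tA_k\tA_l).
\]
Summing over $k$ and $l$, we obtain
\begin{equation}\label{eq:weak}
\E\,\widetilde T_1^2\le\frac{49}{48}\,\Delta .
\end{equation}

\subsubsection*{The strong sensors}
For a function $U$ of the signs, let $\partial_lU$ be half the difference between its values at
$\eps_l=1$ and $\eps_l=-1$. For $k\ne l$, averaging over $\eps_k$ and $\eps_l$ shows that
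$\E[\eps_k\eps_lU_kU_l]=\E[\partial_lU_k\,\partial_kU_l]$, because $U_k$ does not depend on $\eps_k$ and
$U_l$ does not depend on $\eps_l$. This is the computation behind the discrete Skorohod isometry
\cite{privault}. It gives
\begin{equation}\label{eq:skor}
\E\,T_2^2\le\sum_k\Pr(U_k\ne0)+\sum_{k\ne l}\E|\partial_lU_k\,\partial_kU_l| .
\end{equation}

Consider the first sum. If $U_k\ne0$, then $\lambda_k>1/14$. For at least one sign $a$, the eigenvalues
$z_i$ of $\Sigma_k^{-1/2}A_k^a\Sigma_k^{-1/2}$ then satisfy $z:=(\sum_iz_i^2)^{1/2}>1/28$. When
$\eps_k=a$, the eigenvalues of $\tA_k$ are $z_i/(1+z_i)$, so that $\|\tA_k\|_F\ge z/(1+z)>1/29$. Since
$\eps_k$ is independent of the other signs,
\begin{equation}\label{eq:diag}
\Pr(U_k\ne0)\le2\cdot29^2\;\E\,\tr(\tA_k^2)=1682\;\E\,\tr(\tA_k^2).
\end{equation}

For the second sum, fix $k\ne l$ and all the signs except $\eps_k$ and $\eps_l$. Let
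$G:=\Sigma-A_k-A_l$, which is now fixed, and put
\[
X^a:=G^{-1/2}A_k^aG^{-1/2},\quad Z^a:=G^{-1/2}A_l^aG^{-1/2},\quad X:=X^++X^-,\quad Z:=Z^++Z^- .
\]
When $\eps_l=a$, we have $\lambda_k=\|X^{1/2}(I+Z^a)^{-1}X^{1/2}\|_F$. Also
$0\preceq I-(I+Z^a)^{-1}\preceq Z^a$, and the Frobenius norm of a PSD matrix is at most its trace. The two
values of $\lambda_k$ therefore differ by at most $\tr(XZ^+)+\tr(XZ^-)=\tr(XZ)$. Since $w$ has Lipschitz
constant $14$ and $|\partial_kU_l|\le1/2$,
\begin{equation}\label{eq:lip}
|\partial_lU_k\,\partial_kU_l|\le\tfrac72\,\tr(XZ).
\end{equation}

Suppose that the left side of (\ref{eq:lip}) is not zero. Then $\lambda_k<1/7$ for some value $a$ of
$\eps_l$, which implies $X\preceq(I+Z^a)/7$ and $\|X\|\le(1+\|Z\|)/7$. By symmetry
$\|Z\|\le(1+\|X\|)/7$. It follows that
\begin{equation}\label{eq:small}
\max(\|X\|,\|Z\|)\le1/6 .
\end{equation}
For any values $a$ of $\eps_k$ and $a'$ of $\eps_l$, let $P=(X^a)^{1/2}$ and $S=(Z^{a'})^{1/2}$. Then
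\[
\tr(\tA_k\tA_l)=\big\|P(I+P^2+S^2)^{-1}S\big\|_F^2 .
\]
Expand the inverse in a Neumann series. The term of order $j\ge1$ is, up to sign, a sum of $2^j$ words of
length $2j+2$ in the letters $P$ and $S$. Each word begins with $P$ and ends with $S$, so it contains the
adjacent pair $PS$. By (\ref{eq:small}), its Frobenius norm is at most $6^{-j}\|PS\|_F$. Consequently,
\[
\big\|P(I+P^2+S^2)^{-1}S\big\|_F\ge\Big(1-\sum_{j\ge1}3^{-j}\Big)\|PS\|_F=\tfrac12\|PS\|_F ,
\]
that is, $\tr(X^aZ^{a'})\le4\,\tr(\tA_k\tA_l)$. Summing over the four pairs $(a,a')$ shows that $\tr(XZ)$
is at most $16$ times the mean of $\tr(\tA_k\tA_l)$ over $\eps_k$ and $\eps_l$. With (\ref{eq:lip}), this
gives
\begin{equation}\label{eq:off}
\E|\partial_lU_k\,\partial_kU_l|\le56\;\E\,\tr(\tA_k\tA_l).
\end{equation}

Substituting (\ref{eq:diag}) and (\ref{eq:off}) in (\ref{eq:skor}), we obtain $\E\,T_2^2\le1682\,\Delta$.
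Together with (\ref{eq:swap}), (\ref{eq:weak}) and the triangle inequality, this bounds the left side of
(\ref{eq:goal}) by $(\sqrt{49/48}+\sqrt{1682})^2\Delta\le1775\,\Delta$. Restoring the factor $(2B)^2$ and
averaging over the pairs gives (\ref{eq:main}).

\section*{Appendix 2: Proof of Theorem \ref{thm:gauss}}
The lower bound follows from (\ref{eq:fisher}), (\ref{eq:Phigauss}), and (\ref{eq:vt}) with $\ell=2$.

For the upper bound, form $L$ groups of $n=\lfloor K/L\rfloor\ge MK/(2N)$ sensors, and use
(\ref{eq:energy}) with
\[
g_k=e^{\beta s_k},\qquad\beta^2:=\tfrac13\log(eK/N).
\]
Then $V_l=e^{\beta\theta}Y_l$, where $Y_l$ is the sum of $e^{\beta\eta_k}$ over group $l$, and
\[
\log Q_l=\beta\theta+\xi_l+\log\Big(1+\frac{\nu e^{-\beta\theta}}{Y_l}\Big),\qquad
\xi_l:=\log Y_l+\log\Gamma_l .
\]
The $\xi_l$ are i.i.d., and their distribution does not depend on $\theta$. The last term lies between
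$0$ and $\nu e^\beta/Y_l$. Since $\E\,Y_l^{-2}<\infty$, it tends to zero in mean square as
$\gamma\to\infty$, uniformly in $|\theta|\le1$. The MSE of
\[
\widehat\theta:=\frac1\beta\Big(\frac1L\sum_{l=1}^L\log Q_l-\E\,\xi_1\Big)
\]
therefore converges uniformly to $\var(\xi_1)/(L\beta^2)$.

It remains to bound $\var(\xi_1)$. The variance of $\log\Gamma_1$ is $\sum_{j\ge M}j^{-2}\le2/M$. Let
$\bar\eta$ be the average of the $\eta_k$ in the first group. The inequality of arithmetic and geometric
means gives $Y_1\ge ne^{\beta\bar\eta}$. By the Gaussian Poincar\'e inequality
$\var f(\eta)\le\E\|\nabla f(\eta)\|^2$,
\[
\var(\log Y_1)\le\beta^2\sum_{k=1}^n\E\,\frac{e^{2\beta\eta_k}}{Y_1^2}
\le\frac{\beta^2}{n}\,\E\,e^{2\beta(\eta_1-\bar\eta)}
\le\frac{\beta^2e^{2\beta^2}}{n}\le\frac{e^{3\beta^2}}{n}\le\frac{2e}{M}.
\]
Hence $\var(\xi_1)\le(2+2e)/M<8/M$. For sufficiently large $\gamma$, the MSE is at most
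$8/(N\beta^2)$, which is the stated bound.

\section*{Appendix 3: Proof of Theorem \ref{thm:rice}}
\subsubsection*{Converse}
Given the transmitted vectors, $y\sim\CN(\sum_km_k,\Sigma)$, where $m_k=D_k\mu$ satisfies
$m_km_k^H\preceq\kappa A_k$. We will show that, under the other assumptions of Theorem \ref{thm:main},
\begin{equation}\label{eq:ricemain}
\E\bigg[\Big(\E\Big[\sum_kt_k\,\Big|\,y\Big]\Big)^2\bigg]\le C\Big(B^2N+\kappa\sum_k\E\,t_k^2\Big).
\end{equation}
The truncation argument of Theorem \ref{thm:fisher} then gives the upper bound in (\ref{eq:rice1}). The
Bernoulli argument of Theorem \ref{thm:avg}, with $J\le C(N+\kappa K)$, gives the lower bound in
(\ref{eq:rice2}).

We follow Appendix 1, keeping the original coefficients $|b_k|\le2B$. The weights $W_k$ and the bound on
$T_2$ involve only the covariances, and are unchanged. Let $\Lambda_k$ now be the density of
$\CN(\sum_{j\ne k}m_j,\Sigma_k)$ relative to the conditional law of $y$. Then (\ref{eq:swap}) still holds.
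Put $a_k:=-\Sigma^{-1/2}m_k$, so that $a_ka_k^H\preceq\kappa\tA_k$, and write $a=a_k$ and $a'=a_l$.
Completing the square, using (\ref{eq:P}) and its conjugate transpose, gives
\begin{align*}
\log\E[\Lambda_k\Lambda_l\mid\eps]={}&-\log\det(I-AA')+2\,{\rm Re}\big\{a^H(I-A'A)^{-1}a'\big\}\\
&-a^H(I-A'A)^{-1}A'a-a'^H(I-AA')^{-1}Aa' .
\end{align*}
Suppose that $W_kW_l\ne0$, and let $H=A^{1/2}A'^{1/2}$, so that $\|H\|_F^2=x\le1/49$. Since $\kappa\le1$,
we can write $a=A^{1/2}u$ and $a'=A'^{1/2}u'$ with $\|u\|,\|u'\|\le1$. Then
\[
a^H(I-A'A)^{-1}a'=u^H(I-HH^H)^{-1}Hu',\qquad a^H(I-A'A)^{-1}A'a=u^H(I-HH^H)^{-1}HH^Hu .
\]
The first expression differs from $a^Ha'=u^HHu'$ by at most $x^{3/2}/(1-x)$. The second expression, its
counterpart for $a'$, and $-\log\det(I-AA')$ all lie in $[0,x/(1-x)]$. Thus the logarithm equals
$2\,{\rm Re}\{a^Ha'\}+r$ with $|r|\le4x$, and $|a^Ha'|\le\sqrt x$. Using $|e^z-1-z|\le z^2$ for
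$|z|\le1$, we get
\[
\Big|\E[(1-\Lambda_k)(1-\Lambda_l)\mid\eps]-2\,{\rm Re}\{a_k^Ha_l\}\Big|\le11\,\tr(\tA_k\tA_l).
\]
Summation over $k$ and $l$ gives
\[
\E[\widetilde T_1^2\mid\eps]\le2\,\Big\|\sum_kb_k\eps_kW_ka_k\Big\|^2+44B^2\big\|I-\sigma^2\Sigma^{-1}\big\|_F^2 .
\]
Since $\sum_ka_ka_k^H\preceq\kappa I$, the first term is at most $2\kappa\sum_kb_k^2$. Averaging over the
pairs, with $\E\,b_k^2=2\,\E\,t_k^2$, proves (\ref{eq:ricemain}).

\subsubsection*{Achievability}
It suffices to achieve each of the two terms separately, and to use the better scheme.

For the non-coherent term, use the energy schemes of Theorems \ref{thm:fisher} and \ref{thm:avg}, and let
each sensor multiply its signal by a private uniform sign. Let $\mu_l\in\mathbb{C}^M$ be the mean of the
fading in use $l$. It satisfies $\|\mu_l\|^2\le\kappa\le1$. Given the data and the signs, the vector
received in use $l$, divided by $\sqrt\gamma$, is $\CN(\Xi_l\mu_l,(V_l+\nu)I)$, where $\Xi_l$ is the
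signed sum of the $\sqrt{g_k}$ in group $l$. Over the signs, $\Xi_l^2$ has mean $V_l$ and variance at most
$2V_l^2$. Given the data, the statistic $M(Q_l-\nu)/(M+\|\mu_l\|^2)$ therefore has mean $V_l$ and variance
at most
\[
\frac{M(V_l+\nu)^2+2V_l(V_l+\nu)+2V_l^2}{M^2}\le\frac{5(V_l+\nu)^2}{M}.
\]
Using it in place of $Q_l-\nu$ changes the earlier bounds by a factor of at most $5$. Hence
$J^*\ge c\,\Phi(N)$, and $\Risk^*\le C/N$ for $N\le K$.

For the coherent term, let $\kappa>0$. Write $\mu=R^{1/2}u$ with $u$ in the range of $R^{1/2}$, so that
$\kappa=\|u\|^2$, and choose $q$ with $R^{1/2}q=u/\kappa$. Then $q^H\mu=1$ and $q^HRq=1/\kappa$. Let every
sensor send $\sqrt\gamma\,g(s_k)$ in all $L$ uses, with $g$ real. Given the data,
${\rm Re}\{q^Hy\}/\sqrt\gamma$ has mean $\sum_kg(s_k)$ and variance
\[
\frac{1}{2\kappa}\sum_kg(s_k)^2+\frac{\sigma^2\|q\|^2}{2\gamma}.
\]
Let $\gamma\to\infty$. The choice $g(s)=s$ gives $\Risk^*\le1/(2\kappa K)$. The choice $g=t$ and the
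Cauchy--Schwarz inequality give $J^*\ge2\kappa KI_1/(1+2\kappa)\ge\frac23\kappa KI_1$. This completes the
proof.

\end{document}
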